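\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\tOh}{\widetilde{\Oh}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Fast Subset Sum in Every Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Subset Sum over an arbitrary group: given elements $g_1,\ldots,g_n$, list the products of all subsequences. If there are $N$ distinct products, Bellman's algorithm takes $\Oh(nN)$ group operations. For cyclic groups, Axiotis et al.~(SODA'19, SOSA'21) and later authors achieved near-linear time. Their tools depend on commutativity, and it has remained open whether such a bound holds in general.

We show that it does. We give a deterministic online algorithm running in time $\Oh(N\log^4N+n\log^2N)$ in \emph{every} group, finite or infinite, using the group only as a black box. This is optimal up to logarithmic factors. A first, very short algorithm covers torsion-free groups, and a second one covers all groups. Both rest on a data structure that maintains a set $S$ and lists the symmetric difference of $S$ and any translate $Sg$ in amortized polylogarithmic time per element.

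The same structure handles bounded and unbounded exponents and products of small sets, and it provides a zero-error substitute for rolling hashes in any group.
\end{abstract}

\section{Introduction}

Let $G$ be a group, written multiplicatively. An instance of \emph{Group Subset Sum} consists of a sequence $X=(g_1,\ldots,g_n)$ of elements of $G$ and a target $t$. The question is whether $t=g_{i_1}\cdots g_{i_k}$ for some indices $i_1<\cdots<i_k$. We consider the all-targets version, which asks for the whole set
\[
X^*=\{1,g_1\}\{1,g_2\}\cdots\{1,g_n\},
\]
and we write $N=|X^*|$.

The cases $G=\mathbb Z$ and $G=\mathbb Z_m$ are Subset Sum and Modular Subset Sum. A systematic study for general groups was begun by Myasnikov, Nikolaev and Ushakov~\cite{MNU15}. Non-commutative groups appear when the effect of an item depends on the items chosen before it. For example, multiply triples by $(a,b,c)(a',b',c')=(a+a',b+b',c+c'+ab')$, and encode a job of length $a$ and weight $b$ as $(a,b,ab)$. The product of a subsequence of jobs then records its total length, weight and weighted completion time. In any group, Bellman's iteration~\cite{Bel57}
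\[
S^0=\{1\},\qquad S^i=S^{i-1}\cup S^{i-1}g_i
\]
finds $X^*=S^n$ with $\Oh(nN)$ group operations.

Much more is known for $\mathbb Z_m$. Koiliaris and Xu~\cite{KX19} reached time $\tOh(n+m^{5/4})$, and Axiotis et al.~\cite{ABJ19} reached $\tOh(n+m)$. Axiotis et al.~\cite{ABB21} then obtained time $\tOh(n+N)$, with an implementation of Bellman's iteration that is the starting point of this paper. Logarithmic factors in the bound $\tOh(n+m)$ were removed by Cardinal and Iacono~\cite{CI21} and Pot\k{e}pa~\cite{Pot21}, and recently Le and Le~\cite{LL26} gave a deterministic linear-time algorithm. Bringmann and Nakos~\cite{BN21} found a different near-linear algorithm based on convolution.

These tools do not carry over to general groups. A rolling hash comes from a homomorphism into the multiplicative group of a field, so it cannot see commutators. String data structures need an ordering of $G$ in which translations act as rotations. Convolution is itself hard: there are groups of order $m^{2+o(1)}$ in which one product of two sets encodes the product of two Boolean $m\times m$ matrices~\cite{CU03}. To our knowledge, no polynomial improvement over Bellman's bound has been published for general groups, even finite ones.

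We give two deterministic algorithms that run in time\footnote{Multiplying, inverting and comparing group elements are assumed to take constant time; see Section~\ref{sec:prelim}. In running times, $\log x$ stands for $\log_2(x+2)$.} $\Oh(N\log^4N+n\log^2N)$. The first (Section~\ref{sec:one}) works in torsion-free groups. The second (Section~\ref{sec:two}) extends it to all groups. Neither needs to know anything about the structure of $G$, and both are online: $S^i$ is complete before $g_{i+1}$ is read. Since $n$ elements must be read and $N$ written, only the logarithmic factors can be improved. For $\mathbb Z_m$, the specialized algorithms above remain faster by such factors.

\paragraph*{Techniques for the First Algorithm}
We keep the key idea of~\cite{ABB21}, which builds on an observation from~\cite{ABJ19}. To find the new elements $Sg\setminus S$, one lists the entire symmetric difference $S\sd Sg$. The unwanted ``ghost'' elements of $S\setminus Sg$ are exactly as numerous as the new ones, so an output-sensitive listing procedure suffices.

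To do the listing without hashes, we use a second advantage of symmetric differences: they compose. From $S\sd Sg$ and $S\sd Sh$ we can compute $S\sd Sgh$ without looking at $S$. For each scale $2^j$ we therefore store a few past queries whose answers had size at most $2^j$, together with a table of short words in them. A query found in a table is answered from the stored differences. If the answer turns out to be much smaller than the work spent, the query is added to a lower scale. By the cube-doubling argument of Babai and Szemer\'edi~\cite{BS84}, this can happen only logarithmically often before the table overflows. In torsion-free groups we show that it never overflows (Theorem~\ref{thm:one}).

\paragraph*{Techniques for the Second Algorithm}
An overflow means that very many group elements almost fix $S$. A lemma of Erd\H{o}s--Heilbronn and Olson type~\cite{EH64,Ols75} then shows that they generate a finite subgroup $L$, and that $S$ differs from a union of cosets of $L$ in a small set $D$. We find $D$ by local search, after which every $g\in L$ can be handled by looking at $D$ alone. Listing $L$ may be expensive, but the pair $(D,L)$ stays useful for $\Omega(|L|)$ updates, and only logarithmically many such pairs can coexist. This gives the general result (Theorems~\ref{thm:ds} and~\ref{thm:two}). Appendix~\ref{app:more} contains further applications.

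\paragraph*{Further Related Work}
Over the integers, Subset Sum can be solved in time near-linear in the target~\cite{Bri17,Cha26} and almost linear in the largest item~\cite{CMZ26,JM26}. Fischer and Wennmann~\cite{FW24} carried the symmetric difference technique over to scheduling. For infinite groups, research has concentrated on which groups admit polynomial-time algorithms~\cite{KLZ16,MNU15}. Bisson and Sutherland~\cite{BiS12} search for one representation of one target when the sequence is random.

\section{Preliminaries}\label{sec:prelim}

We access $G$ by multiplying, inverting, and comparing elements in some fixed total order, such as the lexicographic order of unique encodings. The order need not respect multiplication. Sets are kept in balanced search trees. A \emph{step} is one group operation or one search tree operation.

A set is \emph{$L$-invariant}, for a subgroup $L$, if it is a union of cosets $xL$. For finite $T\subseteq G$ we write
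\[
\partial_T(g)=T\sd Tg,\qquad \nu_T(g)=|Tg\setminus T|.
\]

\begin{lemma}\label{lem:basic}
Let $T,D\subseteq G$ be finite and let $g,h\in G$.
\begin{enumerate}
\item[(a)] $|\partial_T(g)|=2\nu_T(g)$.
\item[(b)] $\partial_T(gh)=\partial_T(g)h\sd\partial_T(h)$ and $\partial_T(g^{-1})=\partial_T(g)g^{-1}$. In particular, $\nu_T(gh)\le\nu_T(g)+\nu_T(h)$ and $\nu_T(g^{-1})=\nu_T(g)$.
\item[(c)] $\partial_{T\sd D}(g)=\partial_T(g)\sd D\sd Dg$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) holds because $|Tg|=|T|$. Right multiplication is a bijection, so it distributes over~$\sd$. This gives (c), and also $T\sd Tgh=(T\sd Tg)h\sd(T\sd Th)$ and $T\sd Tg^{-1}=(Tg\sd T)g^{-1}$.
\end{proof}

For a sequence $H=(h_1,\ldots,h_k)$, let
\[
W(H)=(H^*)^{-1}H^*=\{1,h_k^{-1}\}\cdots\{1,h_1^{-1}\}\{1,h_1\}\cdots\{1,h_k\}.
\]
This set contains $H^*$, is closed under inverses, and generates $\langle H\rangle$. Each of its elements is a word that uses every $h_i$ and every $h_i^{-1}$ at most once. Appending an element $g$ to $H$ gives $W(H,g)=\{1,g^{-1}\}\,W(H)\,\{1,g\}$.

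\begin{lemma}[Cf.~\cite{BS84}]\label{lem:cube}
If $h_i\notin W(h_1,\ldots,h_{i-1})$ for every $i$, then $|W(H)|\ge2^k$.
\end{lemma}
\begin{proof}
If $g\notin(H^*)^{-1}H^*$, then $H^*g$ is disjoint from $H^*$, so appending $g$ doubles $|H^*|$. By induction, $|W(H)|\ge|H^*|=2^k$.
\end{proof}

The next lemma is classical up to the constants. We include a proof.

\begin{lemma}[Cf.~\cite{EH64,Ols75}]\label{lem:olson}
Let $W\subseteq G$ be finite with $1\in W=W^{-1}$, and let $L=\langle W\rangle$, possibly infinite. If $T\subseteq G$ is finite and nonempty with $|T|\le|L|/2$, then some $w\in W$ satisfies
\[
\nu_T(w)\ge\min\{|T|/6,\ |W|/24\}.
\]
\end{lemma}
\begin{proof}
Let $m=\lceil2|T|/|W|\rceil$, and let $C$ be the set of all products of $3m$ elements of $W$. We claim that $|C|\ge2|T|$. This is clear if $C=L$. Otherwise there are elements $y_0,\ldots,y_{m-1}$ such that the shortest word over $W$ for $y_i$ has length exactly $3i$. All elements of $y_iW$ have length between $3i-1$ and $3i+1$. These sets are therefore disjoint subsets of $C$, and $|C|\ge m|W|\ge2|T|$.

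For $x,y\in T$ there is only one $c$ with $xc=y$, so $\sum_{c\in C}|Tc\cap T|\le|T|^2$. Hence some $c\in C$ has $\nu_T(c)\ge|T|/2$. By Lemma~\ref{lem:basic}(b), one of its $3m$ factors $w$ has $\nu_T(w)\ge|T|/(6m)$. Finally, either $m=1$ or $m\le4|T|/|W|$.
\end{proof}

\section{Algorithm I: Short Words and Stored Differences}\label{sec:one}

We maintain a finite set $S\subseteq G$, initially empty, under two operations:
\begin{itemize}
\item \textsc{Toggle}$(x)$: replace $S$ by $S\sd\{x\}$.
\item \textsc{Diff}$(g)$: return $\partial(g):=\partial_S(g)$.
\end{itemize}
Let $u$ be the number of toggles, $q$ the number of queries, and $K$ the total size of the answers.

To run Bellman's iteration, we insert $1$ and then, for each $i$, call \textsc{Diff}$(g_i)$ and insert the returned elements that are not yet in $S$. By Lemma~\ref{lem:basic}(a), the $i$-th answer has size $2(|S^i|-|S^{i-1}|)$. The whole computation therefore has
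\begin{equation}\label{eq:bellman}
u=N,\qquad q=n,\qquad K=2(N-1).
\end{equation}
Our goal is to serve any sequence of operations in time $\Oh(u\log^4u+(q+K)\log^2u)$.

We may assume that a bound $u\ge2$ on the number of toggles is known in advance. If it is not, we double a guess whenever it is exceeded and reinsert $S$ into a fresh structure, which costs a constant factor. Set
\[
\lambda=\lceil\log_2u\rceil+9,\qquad p_j=3\lambda2^j.
\]
All stored sets will have size $\Oh(u)$, so a step takes time $\Oh(\lambda)$.

For each $j\ge0$ with $12p_j<u$ we keep a \emph{level} $j$. There are at most $\lambda$ levels. Level $j$ stores a sequence $H_j$ (initially empty), the current set $\partial(h)$ for each $h\in H_j$, and the table $W_j=W(H_j)$. When $g$ is appended to $H_j$, each new table entry $g^{-1}w$, $wg$ or $g^{-1}wg$ gets a pointer to the old entry $w$. Following pointers recovers a word for any entry.

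\textsc{Toggle}$(x)$ updates $S$ and toggles $x$ and $xh$ in every stored set $\partial(h)$, as prescribed by Lemma~\ref{lem:basic}(c). Whenever the number of toggles so far is a multiple of $2^j$, we reset $H_j$ to the empty sequence. The time between two resets is an \emph{epoch} of level $j$.

A query $g$ can be answered by the following \emph{methods}, each of which has a \emph{price}.
\begin{itemize}
\item We can always compute $S\sd Sg$ directly. The price is $|S|$.
\item If $g\in W_j$, we can recover a word $g=f_1\cdots f_m$ and use Lemma~\ref{lem:basic}(b):
\[
\partial(g)=\partial(f_1)f_2\cdots f_m\ \sd\ \partial(f_2)f_3\cdots f_m\ \sd\cdots\sd\ \partial(f_m).
\]
Every term is a translate of a stored set, and each stored set is used at most twice. The price is $p_j$.
\end{itemize}
Algorithm~\ref{alg:diff} uses the cheapest method and learns from the query if the price was too high. The procedure \textsc{Overflow} is not needed for torsion-free groups and is defined in Section~\ref{sec:two}.

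\begin{algorithm}[ht]
\caption{List the symmetric difference of $S$ and $Sg$}\label{alg:diff}
\begin{algorithmic}[1]
\Function{Diff}{$g$}
\State compute $F:=\partial(g)$ by an applicable method of smallest price $p$
\If{$p>12p_0$}
  \State $j:=$ the largest index with $12p_j<p$
  \If{$|F|\le2^j$} \Comment{the query \emph{overpays} at level $j$}
    \State $H':=(H_j,g)$ and $W':=\{1,g^{-1}\}\,W_j\,\{1,g\}$
    \If{$|W'|\le2400p_j$}
      \State $H_j:=H'$, $W_j:=W'$, and store $F$ as $\partial(g)$
    \Else
      \State \Call{Overflow}{$H'$}
    \EndIf
  \EndIf
\EndIf
\State \Return $F$
\EndFunction
\end{algorithmic}
\end{algorithm}

\paragraph*{Correctness}
Every method returns $\partial(g)$, and the level in line 4 exists because $p\le|S|\le u$. We now bound the size of a level.

A query that overpays at level $j$ has $g\notin W_j$, since otherwise the smaller price $p_j$ would have been available. So Lemma~\ref{lem:cube} applies to $H_j$ and gives $2^{|H_j|}\le|W_j|\le2400p_j<200u$. Hence $|H_j|\le\lambda-1$.

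An element $h$ enters $H_j$ with $|\partial(h)|\le2^j$. It leaves after at most $2^j$ toggles, each of which changes $|\partial(h)|$ by at most $2$. Thus $|\partial(h)|\le3\cdot2^j$ throughout, and
\begin{equation}\label{eq:total}
\sum_{h\in H_j}|\partial(h)|\le p_j,\qquad\text{and in line 6 also}\qquad\sum_{h\in H'}|\partial(h)|\le p_j.
\end{equation}

\paragraph*{Running Time}
A toggle takes $\Oh(\lambda^2)$ steps. Discarding a level is charged to its construction. Finding the cheapest method takes $\Oh(\lambda)$ steps, and by~\eqref{eq:total} running it takes $\Oh(\lambda+p)$ steps.

Consider a query that does not overpay. Either $p\le12p_0=36\lambda$, or
\[
p\le12p_{j+1}=72\lambda2^j<72\lambda|\partial(g)|.
\]
All such queries together take $\Oh(\lambda(q+K))$ steps.

A query that overpays at level $j$ has $p\le24p_j$ and $|W_j|\le2400p_j$. Apart from \textsc{Overflow}, it takes $\Oh(p_j)=\Oh(\lambda2^j)$ steps. If it does not overflow, it lengthens $H_j$, which happens at most $\lambda$ times per epoch. Level $j$ has at most $u/2^j+1\le2u/2^j$ epochs. These queries thus take $\Oh(\lambda^2u)$ steps per level. Altogether, the toggles and the queries that do not overflow take
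\begin{equation}\label{eq:steps}
\Oh(\lambda^3u+\lambda(q+K))\ \text{steps}.
\end{equation}

It remains to understand overflows. Suppose that \textsc{Overflow}$(H')$ is called at level $j$, and let $L=\langle H'\rangle$. Consider the graph on $G$ with an edge from $x$ to $xh$ for every $x\in G$ and $h\in H'$. Its connected components, ignoring directions, are the cosets $xL$. Call an edge \emph{mixed} if exactly one endpoint is in $S$. A \emph{cell} is a connected component of the graph without its mixed edges. Each cell lies inside $S$ or is disjoint from it.

\begin{lemma}\label{lem:cells}
At an overflow, $L$ is finite and $2400p_j<|L|<2|S|$. Moreover, there is a set $Z$ with $|Z|\le12p_j$ such that, in every coset $xL$, the points outside $Z$ form a single cell.
\end{lemma}
\begin{proof}
The edge from $x$ to $xh$ is mixed exactly when $xh\in\partial(h)$. By~\eqref{eq:total}, there are at most $p_j$ mixed edges. For a finite cell $T$, let $e(T)=\sum_{h\in H'}\nu_T(h)$. This counts the edges with tail in $T$ and head outside $T$, all of which are mixed. Hence $\sum_Te(T)\le p_j$.

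Call a cell $T$ \emph{small} if it is finite and $|T|\le|L|/2$. Every $w\in W'=W(H')$ has $\nu_T(w)\le2e(T)$ by Lemma~\ref{lem:basic}(b). For a small cell, Lemma~\ref{lem:olson} therefore gives
\[
2e(T)\ge\min\{|T|/6,\ |W'|/24\}.
\]
Since $|W'|/24>100p_j>2e(T)$, we get $|T|\le12e(T)$. The union $Z$ of the small cells thus has at most $12p_j$ elements.

As $|S|\ge p>12p_j$, some cell inside $S$ is not small. This cell is finite, so $L$ is finite and $|L|<2|S|$. Also $|L|\ge|W'|>2400p_j>|Z|$, so every coset contains a cell that is not small. It contains only one, because such a cell fills more than half of the coset.
\end{proof}

A torsion-free group has no nontrivial finite subgroup, so it never causes an overflow. Together with~\eqref{eq:bellman} and~\eqref{eq:steps}, this proves our first result.

\begin{theorem}\label{thm:one}
In every torsion-free group, $X^*$ can be computed deterministically in time $\Oh(N\log^4N+n\log^2N)$.
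\end{theorem}

\section{Algorithm II: Rounding to Cosets}\label{sec:two}

We now remove the assumption on the group and prove the following.

\begin{theorem}\label{thm:ds}
In every group, a deterministic data structure serves any online sequence of $u$ \textsc{Toggle} operations and $q$ \textsc{Diff} queries with total answer size $K$ in time $\Oh(u\log^4u+(q+K)\log^2u)$.
\end{theorem}

By~\eqref{eq:bellman}, this implies the main result.

\begin{theorem}\label{thm:two}
In every group, $X^*$ can be computed deterministically and online in time $\Oh(N\log^4N+n\log^2N)$. In particular, Group Subset Sum in a finite group $G$ takes time $\tOh(n+|G|)$.
\end{theorem}

\subsection{Rounding a Nearly Invariant Set}

At an overflow, Lemma~\ref{lem:cells} shows that a few changes make $S$ invariant under $L$. We cannot afford to scan every coset that needs a change. Instead we use the two-sided search of Even and Shiloach~\cite{ES81}.

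\begin{lemma}\label{lem:round}
At an overflow at level $j$, we can compute in $\Oh(\lambda^2p_j)$ steps a set $D$ such that $|D|\le12p_j$ and $S\sd D$ is $\langle H'\rangle$-invariant.
\end{lemma}
\begin{proof}
Start with $D=\emptyset$. Throughout, mixed edges and cells are taken with respect to $S\sd D$. The initial mixed edges are read off from the sets $\partial(h)$ for $h\in H'$.

While there is a mixed edge, explore the cells of its two endpoints alternately, one vertex at a time, until one cell $T$ is exhausted. Then $|T|\le|T'|$ for the other cell $T'$. \emph{Flip} $T$ by setting $D:=D\sd T$. All edges between $T$ and its complement were mixed and now cease to be, and no other edge changes its status. The search, the flip and the update of the mixed edges take $\Oh(\lambda|T|)$ steps, since every vertex has at most $2\lambda$ neighbors.

Cells only merge during this process. The cells $T$ and $T'$ lie in the same coset, so $|T|\le|L|/2$. Hence $T$ does not contain the large original cell of this coset, and $T\subseteq Z$. It follows that $D\subseteq Z$. A flip merges $T$ with $T'$, which at least doubles the size of the cell of every flipped point. So each point is flipped at most $\log_2|L|\le\lambda$ times, and the total cost is $\Oh(p_j+\lambda^2|Z|)=\Oh(\lambda^2p_j)$.

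At the end no edge is mixed, which means that $S\sd D$ is a union of cosets.
\end{proof}

Different overflows may round $S$ using different subgroups. The next lemma shows that the rounded sets are either equal or far apart.

\begin{lemma}\label{lem:sep}
Let $L_1,L_2$ be finite subgroups, and let $U_1\ne U_2$ be finite sets such that $U_i$ is $L_i$-invariant. Then $|U_1\sd U_2|\ge\min\{|L_1|,|L_2|\}/24$.
\end{lemma}
\begin{proof}
Let $Y=U_1\sd U_2$. If $U_1$ is $L_2$-invariant, then so is $Y$, and $|Y|\ge|L_2|$.

Otherwise let $W=L_1\cup L_2$ and $L=\langle W\rangle$. Some coset $C=xL$ meets both $U_1$ and its complement. Let $T$ be the smaller of $C\cap U_1$ and $C\setminus U_1$. This set is finite, nonempty and $L_1$-invariant, so $|L_1|\le|T|\le|L|/2$. For $w\in W$ we have $\partial_T(w)=C\cap\partial_{U_1}(w)$. If $w\in L_1$, then $\partial_{U_1}(w)=\emptyset$. If $w\in L_2$, then $\partial_{U_1}(w)=Y\sd Yw$ by Lemma~\ref{lem:basic}(c). In both cases $\nu_T(w)\le|Y|$. Lemma~\ref{lem:olson} now gives $|Y|\ge\min\{|T|/6,|W|/24\}\ge|L_1|/24$.
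\end{proof}

\subsection{Data Structure for Rounded Sets}

In addition to the levels, we keep a collection of \emph{anchors}. An anchor is a pair $(D,L)$ of a finite set and a finite subgroup such that
\begin{equation}\label{eq:anchor}
S\sd D\ \text{is $L$-invariant},\qquad|D|\le|L|/100,\qquad|L|<2u.
\end{equation}
We store all elements of $L$ and a list of generators. Different anchors have different sets $D$.

\textsc{Toggle}$(x)$ also toggles $x$ in the set $D$ of every anchor. This leaves each $S\sd D$ unchanged and keeps the sets $D$ distinct. An anchor is discarded as soon as $|D|>|L|/100$.

Anchors give a third kind of method for line 2 of Algorithm~\ref{alg:diff}:
\begin{itemize}
\item If $g\in L$ for an anchor $(D,L)$, then $\partial(g)=D\sd Dg$ by Lemma~\ref{lem:basic}(c). The price is $|D|$.
\end{itemize}
The cheapest price is still at most $|S|$, and at most $p_j$ whenever $g\in W_j$. The correctness argument of Section~\ref{sec:one} and Lemma~\ref{lem:cells} used nothing else about the choice of method, so they remain valid. Algorithm~\ref{alg:over} creates and enlarges anchors.

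\begin{algorithm}[ht]
\caption{Handle an overflow at level $j$}\label{alg:over}
\begin{algorithmic}[1]
\Function{Overflow}{$H'$}
\State compute $D$ by Lemma~\ref{lem:round}
\If{no anchor has the set $D$} create the pair $(D,\{1\})$
\EndIf
\State let $(D,L)$ be the pair with the set $D$
\For{\textbf{each} $h\in H'$}
  \If{$h\notin L$} add $h$ to the generators of $L$ and list $L$ again by breadth-first search
  \EndIf
\EndFor
\EndFunction
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:grow}
After Algorithm~\ref{alg:over}, the pair $(D,L)$ satisfies~\eqref{eq:anchor} as well as $|L|>2400p_j\ge200|D|$. The call at least doubles the order of $L$.
\end{lemma}
\begin{proof}
The set $S\sd D$ is invariant under the old group and under $\langle H'\rangle$, and hence under the new group $L$. Since $|D|\le12p_j<|S|$, this set is nonempty and has fewer than $2|S|$ elements. It contains a coset of $L$, so $|L|<2|S|\le2u$. Moreover $W'\subseteq L$, which gives $|L|>2400p_j\ge200|D|$.

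For a new pair, the order grows from $1$. For an existing anchor, the query element $g\in H'$ was not in the old group, because the anchor would otherwise have offered the price $|D|\le12p_j<p$. So the old group is a proper subgroup of the new one.
\end{proof}

\begin{lemma}\label{lem:few}
Between operations there are at most $\lambda$ anchors.
\end{lemma}
\begin{proof}
Suppose that two anchors $(D_1,L_1)$ and $(D_2,L_2)$ have $|L_1|\le|L_2|\le2|L_1|$. The sets $S\sd D_1$ and $S\sd D_2$ are distinct, and they differ in at most
\[
|D_1|+|D_2|\le3|L_1|/100<|L_1|/24
\]
elements. This contradicts Lemma~\ref{lem:sep}. So the orders of any two anchors differ by a factor of more than $2$, and all of them are below $2u$.
\end{proof}

\subsection{Bounding the Running Time}

\begin{proof}[Proof of Theorem~\ref{thm:ds}]
By Lemma~\ref{lem:few}, the anchors add $\Oh(\lambda)$ steps to each toggle and to each search for the cheapest method. The new method takes $\Oh(1+p)$ steps. Hence~\eqref{eq:steps} still covers everything except the queries that overflow. We charge each of these to the anchor that it creates or enlarges.

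Fix an anchor, and let $\ell$ be the last order that its group attains. Each added generator at least doubles the order. So there are at most $\lambda$ generators, and all breadth-first searches for this anchor take $\Oh(\lambda\ell)$ steps in total. The rest of an overflowing query consists of computing $F$ and $W'$, rounding, and comparing $D$ with at most $\lambda$ sets. This takes $\Oh(\lambda^2p_j)$ steps. By Lemma~\ref{lem:grow}, that is $\Oh(\lambda^2|L|)$ for the resulting group $L$, and these orders grow geometrically. The anchor is therefore charged $\Oh(\lambda^2\ell)$ steps, which also pays for discarding it.

It remains to sum $\ell$ over all anchors. At most $\lambda$ anchors survive to the end, and they contribute at most $2\lambda u$. A discarded anchor had $|D|\le\ell/200$ after its last enlargement and $|D|>\ell/100$ when it was discarded. It was thus present during more than $\ell/200$ toggles. At most $\lambda$ anchors are present during any one toggle, so the discarded anchors contribute at most $200\lambda u$.

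The overflowing queries therefore take $\Oh(\lambda^3u)$ steps. In total we use $\Oh(\lambda^3u+\lambda(q+K))$ steps, each of which takes time $\Oh(\lambda)$.
\end{proof}

\subsection{Solution Reconstruction}

With every $y\in X^*\setminus\{1\}$ we store the index $i$ of the iteration that inserted it. Then $yg_i^{-1}\in S^{i-1}$, so this element is $1$ or carries a smaller index. Starting from a target $t\in X^*$ and repeating this move until we reach $1$, we obtain indices $i_k>\cdots>i_1$ with $t=g_{i_1}\cdots g_{i_k}$. This takes time $\Oh((k+1)\log N)$.

\appendix
\section{Exponents, Products of Small Sets, and Equality Tests}\label{app:more}

The Knapsack problem of~\cite{MNU15} allows each item to be used repeatedly. Our first application covers this variant and the variant in which each factor is chosen from a small set.

\begin{theorem}
In every group, the following sets can be computed deterministically. In each case $N$ is the size of the set, which is assumed to be finite.
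\begin{enumerate}
\item[(a)] Given bounds $b_i\in\mathbb N\cup\{\infty\}$, the set of all products $g_1^{e_1}\cdots g_n^{e_n}$ with integers $0\le e_i\le b_i$, in time $\Oh(N\log^4N+n\log^2N)$.
\item[(b)] Given nonempty sets $A_1,\ldots,A_n$ of size at most $k$, the set $A_1\cdots A_n$, in time $\Oh(N\log^4N+k(n+N)\log^2N)$.
\end{enumerate}
\end{theorem}
\begin{proof}
For (a), repeat the iteration for $g_i$ up to $b_i$ times, and stop as soon as it adds nothing. This gives $u=N$, $q\le n+N$ and $K\le2N$ in Theorem~\ref{thm:ds}.

For (b), pick $a_i\in A_i$ and let $c_i=a_1\cdots a_i$ and $T_i=A_1\cdots A_ic_i^{-1}$, with $c_0=1$ and $T_0=\{1\}$. Then
\[
T_i=\bigcup_{a\in A_i}T_{i-1}\,c_{i-1}ac_i^{-1},
\]
and the term for $a=a_i$ is $T_{i-1}$ itself. With $S=T_{i-1}$, we query all elements $c_{i-1}ac_i^{-1}$ and then insert the new points. Each answer has size at most $2(|T_i|-|T_{i-1}|)$. So $u=N$, $q\le kn$ and $K\le2kN$. We output $T_nc_n$.
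\end{proof}

In a cyclic group, a rolling hash tests whether $Sg=S$ without listing the difference. With randomization, our structure can do this in any group and without errors. Let \textsc{Mismatch}$(g)$ return one element of $\partial(g)$, or report that there is none.

\begin{theorem}
In every group, $u$ \textsc{Toggle} operations and $q$ \textsc{Mismatch} queries can be served with zero error in expected time $\Oh((u+q)\log^4u)$.
\end{theorem}
\begin{proof}
Find the cheapest method for $g$, and let $p$ be its price. If $p\le36\lambda$, call \textsc{Diff}$(g)$. Otherwise, the method expresses $\partial(g)$ as the symmetric difference of at most $2\lambda$ translates of stored sets. Their concatenation is a list of at most $2p$ entries that includes all of $\partial(g)$. If the search trees store subtree sizes, we can draw a uniformly random entry $y$ in $\Oh(\lambda)$ steps. We test whether $y\in\partial(g)$ by looking up $y$ and $yg^{-1}$ in $S$. We make $144\lambda^2$ draws and return any entry that passes. If none passes, or the list is empty, we call \textsc{Diff}$(g)$.

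The calls that overpay take $\Oh(\lambda^3u)$ steps in total, by the proof of Theorem~\ref{thm:ds}. Suppose that $p>36\lambda$ and that the call would not overpay. Then $|\partial(g)|>p/(72\lambda)$, so each draw passes with probability at least $1/(144\lambda)$. The call is therefore made with probability at most $e^{-\lambda}\le1/u$, and it takes $\Oh(\lambda+u)$ steps. Apart from the calls that overpay, each query thus takes $\Oh(\lambda^3)$ steps in expectation.
\end{proof}

\end{document}
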